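\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem*{mth}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Prob}{{\mathbb P}_n^{(\beta)}}
\newcommand{\event}{{\mathscr F}_n}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\const}{\mathrm{const.}}

\begin{document}

\title[Repulsion from circular means]{Repulsion in $\beta$-ensembles from circular means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ameur's separation theorem for the planar Coulomb gas at
inverse temperature $\beta>1$. It consists of applying the monotonicity of circular
means of subharmonic functions to the law of one particle, given the others.
The resulting estimate is stronger than the original one.
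\end{abstract}

\maketitle

Place $n$ equal charges $\zeta_1,\ldots,\zeta_n$ in the complex plane, under the
influence of an external field $nQ$. Their energy is
$$H_n=\sum_{i\ne j}\log\frac 1{|\zeta_i-\zeta_j|}+n\sum_{j=1}^nQ(\zeta_j),$$
and at inverse temperature $\beta>1$ their joint law is
$$d\Prob=\frac 1{Z_n^{(\beta)}}\,e^{-\beta H_n}\,dA^{\otimes n},\qquad dA=dx\,dy/\pi,$$
where $Z_n^{(\beta)}$ makes the total mass equal to $1$.

Ameur \cite{A} proved that the charges near a given point are unlikely to come close
to each other. His estimate is uniform as $\beta\to\infty$, and it yields separation on
the microscopic scale as soon as $\beta$ is of order $\log n$. Other separation
estimates were later obtained by Ameur and Romero \cite{AR} and by Thoma \cite{T1}.

In this note we derive Ameur's theorem from one observation. Hold all charges but one
fixed, and look at the density of the free charge near one of the fixed ones. In a
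local coordinate $w$, it is $|w|^{2\beta}$ times a Gaussian times a subharmonic function.
The circular means of the last factor increase with the radius, so this factor can
only help to keep the two charges apart.

\begin{rem}
We normalize as in \cite{A}, so that $\beta=1$ is the determinantal case.
The parameter $\beta$ of \cite{T1,T2} is twice ours.
\end{rem}

\section*{Formulation of results}

The setting is that of \cite{A}. The potential $Q:\C\to\R\cup\{+\infty\}$ is lower
semicontinuous and satisfies $\liminf_{\zeta\to\infty}Q(\zeta)/\log|\zeta|^2>1$.
It is real-analytic in the interior of $\Sigma=\{Q<\infty\}$, and this interior contains the
support of the equilibrium measure. We write $\Delta=\partial\bar\partial$, so that
$\Delta|\zeta|^2=1$. The open disk of radius $r$ about $p$ is $\D_r(p)$, and we
abbreviate $\D_r=\D_r(0)$ and $\D=\D_1$.

We observe the system near a point of $\Int\Sigma$, which may depend on $n$ and which
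we take as the origin. The \emph{microscopic scale} $r_n$ is the smallest radius with
$$n\int_{\D_{r_n}}\Delta Q\,dA=1,$$
it being understood that $\overline{\D}_{r_n}\subset\Int\Sigma$. Only those $n$ for which
$r_n$ is defined are considered.

As in the proofs in \cite{A}, the Taylor series of $\Delta Q$ at $0$ is assumed to begin
with a homogeneous polynomial $P\ge0$, $P\not\equiv0$, of some degree $2k-2$. Then
$\int_{\D_r}\Delta Q\,dA$ is comparable to $r^{2k}$ for small $r$, and so
\begin{equation}\label{taylor}
|\Delta Q(\zeta)|\le C|\zeta|^{2k-2}\quad\text{near }0,\qquad r_n\le Cn^{-1/2k}.
\end{equation}
The constants in \cite{A} depend on these Taylor data, and if the origin moves we take
\eqref{taylor} to hold uniformly in $n$. This is automatic when the origin stays in
a compact set where $\Delta Q>0$. Origins which drift towards a zero of $\Delta Q$ are
treated in the concluding remarks.

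Put $z_j=\zeta_j/r_n$. Let $\event$ be the event that some $z_j$ lies in $\D$, and let
$\eta=\Prob(\event)$. On $\event$, the \emph{spacing} is
$$s_0=\min_{z_j\in\D}\,\min_{i\ne j}|z_i-z_j|.$$

\begin{mth}
There is a constant $c\in(0,1]$, independent of $n$ and $\beta$, such that for all
$n\ge1$, $\beta>1$ and $s>0$,
\begin{equation}\label{main}
\Prob(s_0\le s\mid\event)\le n^2\,(s/c)^{2\beta+2}.
\end{equation}
In particular, if $0<\epsilon<1$ and
$m_0=16\,n^{\frac2{\beta-1}}c^{-2}(\epsilon\eta)^{-\frac1{\beta-1}}$, then
\begin{equation}\label{ameur}
\Prob\Bigl(s_0\ge c\,n^{-\frac1{\beta-1}}(\epsilon\eta)^{\frac1{2(\beta-1)}}\Bigm|\event\Bigr)
\ge1-\epsilon\ge 1-m_0\epsilon.
\end{equation}
\end{mth}

The lower bound $1-m_0\epsilon$ in \eqref{ameur} is the main theorem of \cite{A}. There
$c$ depends on lower bounds $n_0$ for $n$ and $\beta_0>1$ for $\beta$.

Since $\eta$ does not enter \eqref{main}, we can pass to low temperatures without
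knowing anything about it.

\begin{cor}
Suppose that the origin stays in a compact subset of $\Int\Sigma$ on which $\Delta Q>0$.
\begin{enumerate}[label=(\roman*)]
\item If $0<s<1$, then for each sufficiently large $n$,
$$\lim_{\beta\to\infty}\Prob(s_0>s\mid\event)=1.$$
\item If $\mu>0$ and $0<s<e^{-1/2-1/\mu}$, then
$$\lim_{n\to\infty}\,\inf_{\beta\ge\mu\log n}\Prob(s_0>s\mid\event)=1.$$
\end{enumerate}
\end{cor}

The corollary in \cite{A} has the thresholds $1/(8\sqrt e)$ in (i) and
$e^{-(1+\vartheta)/\mu}/(8\sqrt e)$ in (ii), the latter under the hypothesis
$\eta\ge\const\,n^{-2\vartheta}$.

The threshold $1$ in (i) is the one found by Lieb for ground states, in an unpublished
argument; see \cite[Theorem 4]{NS} and \cite[Theorem 4.5]{Ro}. Lieb moves one charge
and uses the maximum principle, and the lemma below is a version of his argument at
positive temperature. The closest earlier work at positive temperature is Thoma's
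isotropic averaging \cite{T1,T2}, which develops an idea of Lebl\'e \cite{L}.
We compare the methods at the end.

\section*{Proofs of the main results}

We use the following textbook facts \cite[Section 2.6]{Ra}. The exponential of a
subharmonic function is subharmonic, and the mean of a subharmonic function in $\D$ over
the circle $|w|=\rho$ is a nondecreasing function of $\rho\in(0,1)$.

\begin{lem}
Fix $\zeta_2,\ldots,\zeta_n$, and suppose that $\D_r(\zeta_2)\subset\Int\Sigma$ and
$nr^2\Delta Q\le A$ in this disk, where $A\ge0$. Then for $0<t\le1$,
$$\Prob\bigl(|\zeta_1-\zeta_2|\le tr\bigm|\zeta_2,\ldots,\zeta_n\bigr)
\le t^{2\beta+2}e^{\beta A(1-t^2)}.$$
\end{lem}

\begin{proof}
Write $\zeta_1=\zeta_2+rw$. In $\D$, the conditional density of $w$ is
$f(w)=|w|^{2\beta}e^{-\beta A|w|^2}u(w)$, where
$$\log u(w)=\const+2\beta\sum_{j\ge3}\log|\zeta_2+rw-\zeta_j|
+\beta\bigl(A|w|^2-nQ(\zeta_2+rw)\bigr).$$
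Every term on the right is subharmonic, the last one because $A-nr^2\Delta Q\ge0$.
So $u$ is subharmonic, and its circular means $M(\rho)$ satisfy $M(t\rho)\le M(\rho)$.
Passing to polar coordinates $|w|=t\rho$, we get
\begin{align*}
\int_{\D_t}f\,dA
&=t^{2\beta+2}\int_0^1\rho^{2\beta}e^{-\beta At^2\rho^2}M(t\rho)\,2\rho\,d\rho\\
&\le t^{2\beta+2}e^{\beta A(1-t^2)}\int_0^1\rho^{2\beta}e^{-\beta A\rho^2}M(\rho)\,2\rho\,d\rho.
\end{align*}
The last integral is $\int_\D f\,dA\le1$.
\end{proof}

\begin{proof}[Proof of Theorem]
There are $\delta\in(0,1]$ and $A\ge0$ such that, for every $n$,
\begin{equation}\label{bound}
\D_{(1+\delta)r_n}\subset\Int\Sigma\qquad\text{and}\qquad
nr_n^2\Delta Q\le A\ \text{ in }\D_{(1+\delta)r_n}.
\end{equation}
Indeed, \eqref{taylor} gives this with $\delta=1$ for large $n$, and the finitely many
other $n$ are included by decreasing $\delta$ and increasing $A$.

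Let $n\ge2$ (otherwise there are no pairs) and $0<s\le\delta$. Whenever $z_2\in\D$, the
lemma applies with $r=\delta r_n$ and $t=s/\delta$. Summing over ordered pairs of
particles and using $\Prob(z_2\in\D)\le\eta$, we obtain
\begin{equation}\label{union}
\Prob(s_0\le s\mid\event)\le\frac{n^2}{\eta}\,\Prob\bigl(z_2\in\D,\ |z_1-z_2|\le s\bigr)
\le n^2t^{2\beta+2}e^{\beta A(1-t^2)}.
\end{equation}
This gives \eqref{main} with $c=\delta e^{-A/2}$. For $s>\delta$ the right side of
\eqref{main} exceeds $1$.

Now take $s=c\,n^{-\frac1{\beta-1}}(\epsilon\eta)^{\frac1{2(\beta-1)}}$. Then $s\le c\le1$, so
$$n^2(s/c)^{2\beta+2}\le n^2(s/c)^{2\beta-2}=\epsilon\eta\le\epsilon
\qquad\text{and}\qquad m_0=16/s^2>1.$$
This proves \eqref{ameur}.
\end{proof}

\begin{proof}[Proof of Corollary]
The mean of $\Delta Q$ over $\D_{r_n}$ is $1/(nr_n^2)$, and $r_n\to0$. Hence for large $n$
we may use \eqref{union} with $\delta=1$ and
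$A=A_n=nr_n^2\sup_{\D_{2r_n}}\Delta Q$, which tends to $1$. Thus
$$\Prob(s_0\le s\mid\event)\le n^2q_n^{\,\beta},\qquad
q_n=s^2e^{A_n(1-s^2)}\to s^2e^{1-s^2}.$$
The limit is less than $1$ when $s<1$, which gives (i). In case (ii) it is less than
$e^{-2/\mu}$. So $q_n\le e^{-(2+\gamma)/\mu}$ for some $\gamma>0$ and all large $n$,
and then $n^2q_n^{\,\beta}\le n^{-\gamma}$ for $\beta\ge\mu\log n$.
\end{proof}

\section*{Concluding remarks}

Up to normalization, the density $f$ is the $2\beta$-th power of the modulus of a weighted
Lagrange polynomial, the central object of \cite{A,AR}. In \cite{A} this polynomial is
controlled by a moment identity, a Bernstein inequality, Chebyshev's inequality and
Morrey's inequality, followed by a packing argument. The proof in \cite{AR} integrates a
pointwise gradient bound along a segment in place of the last two steps. Dividing out the zero at
$\zeta_2$ makes all these steps unnecessary. The use of a Gaussian factor to make a
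weighted polynomial subharmonic is standard; see for instance \cite[Section 2]{AR}
or \cite{AT}.

Thoma's model computation \cite[Section 1.2]{T1} treats two particles in a fixed small
disk. It spreads both over annuli, estimates the gain in energy, applies Jensen's
inequality, and bounds the adjoint of the averaging operator. The underlying
subharmonicity appears as a differential inequality for conditional one-point functions
in \cite[Theorem 1 and the comments after it]{T2}, and it is also what we use. The
simplification lies in comparing concentric circles about one of the two particles.
No averaging operator, energy estimate or covering by small disks is then needed, and
the conditioning on $\event$ costs nothing because that particle never moves.

The exponent $2\beta+2$ already occurs in \cite[Theorem 3]{T1}. For fixed $\beta$ and
unconditional probabilities, Thoma also removes the factor $n^2$, by means of a multiscale
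overcrowding estimate. We do not recover that refinement, which is not needed
for \eqref{ameur}.

\smallskip

We end with two comments on the hypotheses. First, \eqref{taylor} served only to obtain
\eqref{bound} for large $n$. The theorem therefore also holds for arbitrary origins $p_n$ in a compact
subset of $\Int\Sigma$, provided that $n\int_{\D_{r_n}(p_n)}|\Delta Q|\,dA$ is bounded. This is the
case, for example, if $\Delta Q\ge0$ in these disks.

To check \eqref{bound}, we may pass to a subsequence and assume that $p_n\to p$. By analyticity and
the definition of $r_n$, the function $\Delta Q$ does not vanish identically near $p$.
Hence $r_n\to0$, and some derivative of $\Delta Q$, of order $m$ say, is nonzero at $p$.
On $\D_2$ the function $g_n(z)=\Delta Q(p_n+r_nz)$ is within $O(r_n^{m+1})$ of its Taylor
polynomial of degree $m$, which has a coefficient of modulus at least $\const\,r_n^m$.
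All norms on polynomials of degree at most $m$ are equivalent, so for large $n$,
$$nr_n^2\sup_{\D_2}|g_n|\le Cnr_n^2\int_\D|g_n|\,dA=Cn\int_{\D_{r_n}(p_n)}|\Delta Q|\,dA=O(1).$$

Second, the convention $\overline{\D}_{r_n}\subset\Int\Sigma$ concerns only finitely many $n$,
and \eqref{ameur} holds without it. For such an $n\ge2$, write
$e^{-H_n}=|\zeta_1-\zeta_2|^2G$. Then
$G\le\prod_j(1+|\zeta_j|^2)^{n-1}e^{-nQ(\zeta_j)}$, which is bounded and integrable by the
assumptions on $Q$. Also, $e^{-H_n}$ has a positive lower bound on some ball in $\C^n$. Thus
$\int G^\beta\,dA^{\otimes n}\le C_n^{\beta}Z_n^{(\beta)}$ for all $\beta>1$. After decreasing $c$, this gives
$\Prob(s_0\le s\mid\event)\le n^2(s/c)^{2\beta}/\eta$, and \eqref{ameur} follows by the
same choice of $s$ as before.

\end{document}
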